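\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\bar}[1]{\overline{#1}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\Homeo}{Homeo}

\title{Planar Bowditch boundaries and hyperbolic $3$--manifold pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(G,\P)$ be a relatively hyperbolic pair whose boundary is planar, connected, and without cut points. We show that $G$ is virtually Kleinian if and only if its virtually $\Z^2$ subgroups become torsion free in a subgroup of finite index. The group need not be one ended, and the boundary may contain Sierpi\'nski carpets. The peripheral structure is virtually realized by a subsurface of the boundary of a hyperbolic $3$--manifold. When the peripheral subgroups are virtually $\Z$ or $\Z^2$, we also determine exactly which cut points can be allowed. The proof uses the recent solution of Cannon's conjecture.
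\end{abstract}

\maketitle

\section{Introduction}

A geometrically finite Kleinian group is hyperbolic relative to its maximal parabolic subgroups, and its Bowditch boundary lies in the Riemann sphere. It is natural to ask for a converse. For circle boundaries one is provided by Tukia, Gabai, and Casson--Jungreis \cite{Tuk88,Gab,CJ}. For word hyperbolic groups with boundary $S^2$ the converse is Cannon's conjecture, proved in a recent preprint of OpenAI \cite{OAI}. Hruska and Walsh conjectured that $G$ is virtually Kleinian whenever $G$ is one ended and $\partial(G,\P)$ is planar without cut points \cite[Conj.~1.1]{HW23}. They proved this when the boundary contains no Sierpi\'nski carpet and $G$ virtually has no $2$--torsion \cite[Thm.~1.1]{HW24}.

In this article we remove the hypotheses on ends and on carpets, and we allow arbitrary torsion away from the Euclidean cusps. The one remaining condition is the following.
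\begin{itemize}
\item[$(*)$] $G$ has a finite index subgroup in which every virtually $\Z^2$ subgroup is torsion free.
\end{itemize}
It holds if $G$ is virtually torsion free, and also if $G$ contains no $\Z^2$.

\begin{thm}\label{thm:main}
Let $(G,\P)$ be a nonelementary relatively hyperbolic pair whose boundary $M$ is connected and has no cut points. The following are equivalent.
\begin{enumerate}
\item $M$ is planar and $G$ satisfies $(*)$.
\item Some finite index subgroup $\Gamma\le G$ is the fundamental group of a compact orientable $3$--manifold $N$ whose interior has a geometrically finite hyperbolic structure, and there is a compact subsurface $\Sigma\subseteq\partial N$ with $\pi_1$--injective components whose fundamental groups are a set of representatives for the $\Gamma$--conjugacy classes of subgroups $\Gamma\cap P$ with $P\in\P$.
\end{enumerate}
In particular, if $M$ is planar, then $G$ is virtually Kleinian if and only if it satisfies $(*)$.
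\end{thm}

We expect $(*)$ to follow from planarity in this setting, but we do not prove that, so the conjecture of Hruska and Walsh is established here only under $(*)$. The next result shows that their theorem is a special case of ours, and that what is left of the conjecture is a question about groups with sphere boundary.

\begin{thm}\label{thm:star}
Let $(G,\P)$ be as in Theorem~\ref{thm:main}, with $M$ planar. Then $G$ satisfies $(*)$ under either of the following assumptions.
\begin{itemize}
\item[(a)] $M$ contains no Sierpi\'nski carpet, and $G$ has a finite index subgroup without elements of order two.
\item[(b)] Condition $(*)$ holds for all relatively hyperbolic groups with boundary $S^2$ and virtually $\Z^2$ peripheral subgroups.
\end{itemize}
\end{thm}

If $G$ has more than one end, then $M$ may have cut pairs consisting of parabolic points \cite[\S4]{HW23}, \cite{Sri}. These are invisible to the JSJ decomposition relative to $\P$, and ruling them out is the role of one-endedness in \cite{HW23,HW24}. In Theorem~\ref{thm:main} they become discs in $N$ that cross $\partial\Sigma$ four times.

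The action of $G$ on $M$ need not extend to $S^2$ \cite{KK}. Our description of the peripheral structure shows that it does so virtually.

\begin{cor}\label{cor:extend}
Under the conditions of Theorem~\ref{thm:main}(1), there is an embedding $M\subseteq S^2$ for which the action of a finite index subgroup extends to a convergence action on $S^2$. This action is a monotone equivariant quotient of a geometrically finite Kleinian action.
\end{cor}

The cut point hypothesis cannot simply be dropped \cite[\S4]{HW23}. For the peripheral subgroups that occur in Kleinian groups we find its exact replacement, and connectedness is no longer needed. A \emph{block} of $M$ is a maximal nondegenerate connected subset having no cut point of its own.

\begin{thm}\label{thm:cut}
Let $(G,\P)$ be nonelementary relatively hyperbolic with boundary $M$, and suppose each member of $\P$ is virtually $\Z$ or $\Z^2$. The action of some finite index subgroup on $M$ is topologically conjugate to the action of a geometrically finite Kleinian group on its limit set if and only if
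\begin{enumerate}
\item $M$ is planar and $G$ satisfies $(*)$, and
\item for each parabolic point $p$, the stabilizers in $G_p$ of the blocks containing $p$ are pairwise commensurable.
\end{enumerate}
\end{thm}

Our general plan is to split along cut pairs, make the pieces act on spheres, and reassemble in a finite cover. It is that of Ha\"issinsky \cite{Hai} and Hruska--Walsh \cite{HW24}. Given Cannon's conjecture, the arguments of \cite{HW24} already show that $G$ is virtually Kleinian when it is one ended and virtually torsion free. For free groups with cyclic peripheral subgroups, the relation between planarity and virtual geometricity is due to Cashen \cite{Cas}, building on Otal \cite{Ota}. Boundaries that are Schottky sets are treated in \cite{HPW}.

Two steps differ from the earlier work. First, we split along \emph{all} inseparable cut pairs, even though the splitting is then not relative to $\P$. As in Tutte's decomposition of a $2$--connected graph \cite{Tut}, we complete each piece by virtual edges. The stabilizer of a piece then acts on $S^2$, and the virtual edges record how the peripheral subgroups have been cut. Second, we avoid hierarchies, which are the source of the hypothesis on $2$--torsion in \cite{HW24}. Instead we enlarge each piece by reflections until its limit set is the whole sphere. This combines the doubling of carpet groups by Kapovich--Kleiner and Dahmani \cite{KK,Dah} with Davis's reflection trick \cite{Dav}.

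Sections~\ref{sec:conv} and~\ref{sec:planar} contain background on convergence groups and planar topology. Section~\ref{sec:tree} constructs the splitting, and Section~\ref{sec:unpinch} makes its vertex groups act on spheres. Section~\ref{sec:double} shows that these actions are virtually Kleinian. Theorems~\ref{thm:main} and~\ref{thm:star} and Corollary~\ref{cor:extend} are proved in Section~\ref{sec:assemble}, and Theorem~\ref{thm:cut} in Section~\ref{sec:cut}.

\section{Convergence groups and null families}\label{sec:conv}

Every compactum carries a fixed metric $d$, and $G_A$ denotes the stabilizer of $A$. An indexed family of sets is \emph{null} if for each $\epsilon>0$ only finitely many of them have diameter at least $\epsilon$. Kleinian and Fuchsian groups may reverse orientation.

Let $G$ act on a compactum $Z$ with at least three points. A sequence $(g_n)$ \emph{collapses from $b$ to $a$} if $g_n\to a$ uniformly on compact subsets of $Z\sm\{b\}$. Then $(g_n^{-1})$ collapses from $a$ to $b$. The action is a \emph{convergence action} if every sequence of distinct elements has a collapsing subsequence; a finite kernel is allowed. The points $a$ that occur form the \emph{limit set} $\Lambda=\Lambda(G)$, which lies in every closed invariant set with at least three points. The action on the \emph{ordinary set} $\Omega=Z\sm\Lambda$ is proper, and the translates of a compact subset of $\Omega$ form a null family.

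A point $x$ is \emph{conical} if there are distinct $g_n$ such that $\liminf d(g_nx,g_ny)>0$ for two different points $y\ne x$. Along a collapsing subsequence this then holds for all $y\ne x$. Thus conicality can be tested in any closed invariant set containing $x$ and two other points. A point $p$ is \emph{parabolic} if $G_p$ has limit set $\{p\}$ and acts cocompactly on $\Lambda\sm\{p\}$. The action is \emph{geometrically finite} if each limit point is conical or parabolic. In that case $G$ is hyperbolic relative to the family $\P$ of stabilizers of parabolic points, and $\Lambda=\partial(G,\P)$.

We use the following standard facts \cite{Tuk94,Tuk98,Bow12}.
\begin{itemize}
\item No point is both conical and parabolic. The stabilizer of a two-point set is finite or two ended, and in the latter case both points are conical and form its limit set.
\item A nonelementary geometrically finite group acts cocompactly on pairs of distinct limit points and has finitely many orbits of parabolic points. Every $\Z^2$ subgroup is contained in a member of $\P$. The group is finitely generated if the members of $\P$ are.
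\item The pair $(G,\P)$ determines its boundary up to equivariant homeomorphism. A connected boundary is a Peano continuum \cite{DH}.
\end{itemize}

\begin{thm}[{\cite[Cor.~1.14]{DS}, \cite[Lem.~4.14]{Yan}}]\label{thm:DS}
Let $(G,\P)$ be relatively hyperbolic and finitely generated, and let $\mathcal{Q}$ be obtained from $\P$ by deleting some conjugacy classes of word hyperbolic subgroups. Then $(G,\mathcal{Q})$ is relatively hyperbolic, and $\partial(G,\P)$ is obtained from $\partial(G,\mathcal{Q})$ by collapsing the limit set of each deleted subgroup to its parabolic point.
\end{thm}

The next two lemmas are used repeatedly.

\begin{lem}\label{lem:null}
Let $G$ be a convergence group on $Z$, let $Z_0$ be a closed invariant set, and let $\mathcal{A}$ be an invariant null family of closed sets, each containing at least two points of $Z_0$. Let $A\in\mathcal{A}$.
\begin{enumerate}
\item A point of $A$ that is conical for $G$ is conical for $G_A$.
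\item If $G$ is cocompact on distinct pairs of $Z_0$, then $\mathcal{A}/G$ is finite and $G_A$ is cocompact on distinct pairs of $A\cap Z_0$.
\item If $G_p$ is cocompact on $Z_0\sm\{p\}$, then the members of $\mathcal{A}$ containing $p$ lie in finitely many $G_p$--orbits. If $p\in A$, then $G_p\cap G_A$ is cocompact on $(A\cap Z_0)\sm\{p\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Each hypothesis provides elements $g$ for which $\diam gA$ is bounded below. In (1) they are the terms of a sequence witnessing conicality. In (2) and (3) they move a given pair, or a given point, into a fixed compact set, and the bound does not depend on $A$. Only finitely many sets $gA$ can occur, which gives the finiteness statements. For fixed $A$ the elements $g$ therefore lie in finitely many cosets $g_iG_A$, with $g_i\in G_p$ in case (3). Multiplying them by $g_i^{-1}$ gives the other statements.
\end{proof}

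\begin{lem}\label{lem:attach}
Let $H$ act on a compactum $Z'=Z\cup\bigcup\mathcal{A}$, where $Z$ is closed and invariant and $\mathcal{A}$ is an invariant null family of closed sets, each meeting $Z$ in at least two points. Suppose $(g_n)$ collapses from $b$ to $a$ on $Z$, while $x_n\to x\ne b$ and $g_nx_n\to y\ne a$ in $Z'$. Then, along a subsequence, the $x_n$ lie in $A\sm Z$ for a single $A\in\mathcal{A}$, and $g_nA$ is constant.
\end{lem}

\begin{proof}
For large $n$ we have $x_n\in A_n\sm Z$ with $A_n\in\mathcal{A}$. We may assume that each of the sequences $(A_n)$ and $(g_nA_n)$ is constant or has diameters tending to zero. If $\diam A_n\to0$, then $A_n\cap Z\to x$, so $g_nA_n\cap Z\to a$. As these sets have two points, $(g_nA_n)$ is not constant. Hence $\diam g_nA_n\to 0$ and $y=a$, which is false. The same argument applied to $(g_n^{-1})$ shows that $(g_nA_n)$ is constant.
\end{proof}

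\section{Planar topology}\label{sec:planar}

The \emph{faces} of a continuum $Y\subseteq S^2$ are the components of $S^2\sm Y$. We begin with three classical results.

\begin{thm}\label{thm:classical}
\begin{enumerate}
\item \cite[\S61]{Kur} The faces of a nondegenerate Peano continuum without cut points are Jordan domains and form a null family.
\item \textup{(Moore, \cite[\S61]{Kur})} Collapsing each member of a null family of disjoint closed discs in $S^2$ to a point gives a $2$--sphere.
\item \textup{(Brown, \cite{Bro})} An inverse limit of a sequence of copies of a compactum $X$, with bonding maps that are uniform limits of homeomorphisms, is homeomorphic to $X$.
\end{enumerate}
\end{thm}

In the following theorem a Fuchsian action may be elementary and may have a finite kernel.

\begin{thm}\label{thm:fuchsian}
\begin{enumerate}
\item A proper action on a surface preserves a complete metric of constant curvature \cite[Thm.~3.1]{HW23}. In particular, a finitely generated group acting properly on the plane is either word hyperbolic, or virtually $\Z^2$ and cocompact.
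\item A convergence action on the circle \cite{Tuk88,Gab,CJ} or on the closed disc \cite[Thm.~4.4]{MT} is topologically conjugate to a Fuchsian action.
\item Given two convergence actions of a group on closed discs, any equivariant homeomorphism of the boundary circles extends to one of the discs.
\end{enumerate}
\end{thm}

Part (3) follows from (2) and the conformally natural extension of Douady and Earle \cite{DE}.

A \emph{cut pair} is a two-point set with disconnected complement. Call a nondegenerate Peano continuum \emph{$3$--connected} if it has no cut point and the complement of each cut pair has exactly two components, at least one of them an open arc. We need a version of Whitney's uniqueness theorem for such continua; compare Richter--Thomassen \cite{RT}.

\begin{lem}\label{lem:whitney}
Let $Y\subseteq S^2$ be $3$--connected and not a circle. A Jordan curve $J\subseteq Y$ bounds a face if and only if $Y\sm J$ is connected. Hence every homeomorphism of $Y$ permutes the boundaries of the faces.
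\end{lem}

\begin{proof}
If $Y\sm J$ is connected, it lies on one side of $J$, and the other side is a face.

Conversely, let $J$ bound a face $\Delta$, and suppose $Y\sm J=A\sqcup B$ with $A$ and $B$ nonempty and closed in the open disc $\Delta^*=S^2\sm\bar\Delta$. The boundary of each face in $\Delta^*$ meets $A\cup B$. Suppose none meets both $A$ and $B$. Adding to $A$ and to $B$ the faces whose boundaries they meet then partitions $\Delta^*$ into two sets, which are closed by nullity. This is impossible, so some face $\Delta'$ has a boundary $J'$ meeting both.

Let $\alpha\subseteq A$ be a component of $J'\sm J$. Its endpoints $a,b\in J$ are distinct, since $J'\sm J$ is disconnected. Join them by an arc in $\Delta$ and an arc in $\Delta'$ to get a Jordan curve meeting $Y$ only in $\{a,b\}$. Each side of this curve contains one arc of $J\sm\{a,b\}$ and one arc of $J'\sm\{a,b\}$. By $3$--connectedness, one side meets $Y$ in an open arc, so one of the arcs of $J'\sm\{a,b\}$ lies in $J$. But one of these arcs is $\alpha$ and the other meets $B$.
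\end{proof}

\section{Splitting along cut pairs}\label{sec:tree}

In this section $(G,\P)$ is nonelementary, and its boundary $M$ is connected without cut points. Planarity is not needed.

The \emph{sides} of a cut pair $c$ are the components of $M\sm c$. Each side is open with frontier $c$, and its closure is a Peano continuum. A cut pair is \emph{inseparable} if no two other points separate its points from each other. Let $\CC$ be the set of inseparable cut pairs.

\begin{lem}\label{lem:nested}
\begin{enumerate}
\item If $c,c'\in\CC$ are distinct, then $c'$ lies in the closure of a unique side $U$ of $c$. All other sides of $c$ lie in the side of $c'$ whose closure contains $c$.
\item Each $c\in\CC$ has finitely many sides. For each $\epsilon>0$, only finitely many $c\in\CC$ have two sides of diameter at least $\epsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose $c$ separates the points of $c'$. Then $c\cap c'=\emptyset$, and $c$ lies in one side of $c'$ by inseparability. The closure of another side of $c'$ is connected, contains $c'$, and misses $c$, a contradiction. This gives $U$. Any other side of $c$, together with a point of $c\sm c'$, is a connected set missing $c'$.

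(2) Suppose distinct pairs $c_n=\{x_n,y_n\}$ each have two sides of diameter at least $\epsilon$, with $x_n\to x$ and $y_n\to y$. If $x=y$, the complement of the $\epsilon/3$--ball about $x$ lies in a continuum in $M\sm\{x\}$. This continuum misses $c_n$ for large $n$, so all but one side of $c_n$ lie in the ball, a contradiction.

So $x\ne y$. Choose open neighborhoods $B_x$ and $B_y$ with disjoint closures, and cover $X=M\sm(B_x\cup B_y)$ by finitely many connected open sets whose closures miss $x$ and $y$. For large $n$, each side of $c_n$ meets $X$, and each set of the cover lies in a single side. (Applied to a single cut pair, this shows that it has finitely many sides.) We may therefore assume that the sides of every $c_n$ induce the same partition of $X$. By (1), this partition has exactly two parts, and the sides $U_n$ containing the first part are totally ordered by inclusion.

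We may also assume that the $x_n$ are distinct and that $U_1\subseteq U_2\subseteq U_3$. The open set $R=U_3\sm\bar U_1$ has frontier in $c_1\cup c_3$, and its closure misses $X$. Hence $R\cap B_x$ is an open set with frontier in $\{x_1,x_3\}$. It contains $x_2$ and its closure misses $y_2$. This contradicts the inseparability of $c_2$.
\end{proof}

Suppose $c,c'\in\CC$ lie in the closures of different sides of a third member of $\CC$. Those sides contain a side of $c$ and a side of $c'$ respectively, so by (2) there are only finitely many such third members. The usual construction of a tree from a nested family (\cite[\S II.1]{DD}; compare \cite[\S5]{HW23}) thus gives a bipartite $G$--tree $T$ with vertex set $\CC\sqcup\mathcal{V}$. The edges at $c\in\CC$ correspond to the sides of $c$, and the edge of a side $U$ points toward $c'\in\CC\sm\{c\}$ exactly when $c'\subset\bar U$. If $\CC$ is empty, $T$ is a single vertex of $\mathcal{V}$.

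For $v\in\mathcal{V}$ and a neighbor $c$ of $v$, let $U_c$ be the side corresponding to the edge $[c,v]$. Put
\[
O_c=M\sm\bar U_c,\qquad M_v=M\sm\bigcup\nolimits_c O_c .
\]
We say that $v$ \emph{contains} the points of $M_v$. By Lemma~\ref{lem:nested}(1), the open sets $O_c$ are disjoint, every neighbor of $v$ lies in $M_v$, and $M_v$ lies in the closure of every side whose edge points toward $v$. Since $U_c$ is nonempty, $M_v$ has at least three points.

\begin{prop}\label{prop:tree}
\begin{enumerate}
\item The families $\CC$ and $\{M_v\}$ are null, and so is $\{O_c\}$ for each $v$. A pair $c\in\CC$ is a neighbor of $v$ if and only if $c\subset M_v$.
\item The quotient $T/G$ is finite. Each $c\in\CC$ is either \emph{loxodromic}, meaning that $G_c$ is two ended and both points are conical, or \emph{parabolic}, meaning that $G_c$ is finite and both points are parabolic.
\item The group $G_v$ is cocompact on distinct pairs of $M_v$. Conical points in $M_v$ are conical for $G_v$. If $p\in M_v$ is parabolic, then $G_p\cap G_v$ is cocompact on $M_v\sm\{p\}$.
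\item The vertices containing a parabolic point $p$ span a nonempty subtree $T_p$, on which $G_p$ acts cocompactly with finite edge stabilizers. The groups $G_p$ and $G_p\cap G_v$, for $v\in T_p$, are finitely generated.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume there is some $c_0\in\CC$, since otherwise only the finite generation of $G_p$, shown below, needs proof. Every side pointing toward $c_0$ has diameter at least $\diam c_0$. By Lemma~\ref{lem:nested}(2), the sides pointing away from $c_0$ form a null family, and the nullity claims follow. If $c'\subset M_v$ is not a neighbor of $v$, let $c$ be the neighbor of $v$ on the way to $c'$. Then $c'$ lies in the closures of two sides of $c$, so $c'=c$, a contradiction. This proves (1). Parts (2) and (3) now follow from Lemma~\ref{lem:null}, because a pair containing a conical point has infinite stabilizer.

For (4), suppose two vertices contain $p$. Then $p$ lies in the closures of two sides of each $c$ strictly between them. So $p\in c$, and $p\in M_v$ for all neighbors $v$ of $c$. Thus $T_p$ is a subtree. It is cocompact by Lemma~\ref{lem:null}(3), and its edge stabilizers are finite by (2). The group $G_p$ is finitely generated because it acts properly and cocompactly on the connected, locally compact space $M\sm\{p\}$. Its vertex stabilizers in $T_p$ are therefore finitely generated too.

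Suppose $T_p$ is empty. Orient $[c,v]$ toward $v$ if $p\in U_c$ and toward $c$ if $p\in O_c$. Each vertex has exactly one outgoing edge, so $G_p$ fixes an end of $T$, represented by sides $V_1\supset V_2\supset\cdots$ containing $p$. For $g\in G_p$ there is $k$ with $gV_n=V_{n+k}$ for all large $n$. If $k\neq0$, then $g$ has infinite order and $g^{\pm1}$ maps the compact set $M\sm V_n$ into itself, contradicting properness on $M\sm\{p\}$. So the finitely generated infinite group $G_p$ preserves some $M\sm V_n$, which is also impossible.
\end{proof}

\begin{defn}
Fix $v\in\mathcal{V}$. For each neighbor $c$, choose an arc $I_c$ joining the points of $c$ with interior in $O_c$. These arcs are the \emph{virtual edges}, and $Y=M_v\cup\bigcup_c I_c\subseteq M$ is the \emph{torso} of $v$.
\end{defn}

\begin{prop}\label{prop:torso}
The torso is a $3$--connected Peano continuum.
\end{prop}

\begin{proof}
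By Tietze's theorem, $\bar O_c$ retracts onto $I_c$ with $O_c$ mapping to $\inter I_c$. By nullity these maps define a retraction $r\colon M\to Y$, so $Y$ is a Peano continuum. The sets $Y\sm\{z\}=r(M\sm\{z\})$ for $z\in M_v$ and $Y\sm\inter I_c=r(\bar U_c)$ are connected, so $Y$ has no cut points. Moreover $Y\sm c$ has exactly two components, $\inter I_c$ and $r(U_c)$.

\textbf{Claim:} Every inseparable cut pair $\{a,b\}$ of $Y$ is a neighbor of $v$.

An interior point of a virtual edge is separated from any other point by two nearby points, so $a,b\in M_v$. Since $r$ maps $M\sm\{a,b\}$ onto $Y\sm\{a,b\}$, the pair is a cut pair of $M$. It is inseparable in $M$ because $Y\subseteq M$. Proposition~\ref{prop:tree}(1) now gives the claim.

Let $\{a,b\}$ be any cut pair of $Y$. Suppose first that some side $V$ has a Jordan curve in its closure. Let $C$ be the cyclic element of $\bar V$ containing this curve. It is a continuum without cut points, and each component of $\bar V\sm C$ has a single frontier point in $\bar V$ \cite[\S52]{Kur}. Since $Y$ has no cut points, each such component contains $a$ or $b$. The frontier of $C$ in $Y$ therefore has at most two points, hence exactly two, and they form a cut pair $c$. Separating them requires two points of $C$ and a point of $Y\sm C$, so $c$ is inseparable. By the claim, the two sides of $c$ are $C\sm c$ and $Y\sm C=\inter I_c$. All sides of $\{a,b\}$ other than $V$ lie in $\inter I_c$. So there is just one, and it is an open arc.

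Otherwise the closure of each side is a dendrite. As $Y$ has no cut points, each is an arc from $a$ to $b$. If there were three or more, then $\{a,b\}$ would be inseparable, and by the claim it would have only two sides. So there are exactly two.
\end{proof}

\section{Unpinching the pieces}\label{sec:unpinch}

Assume now that $M\subseteq S=S^2$. Fix $v\in\mathcal{V}$ with torso $Y$, and write $H=G_v$.

\begin{prop}\label{prop:sphere}
The action of $H$ on $M_v$ extends to a geometrically finite convergence action on $S$ that permutes the virtual edges. Its limit set $\Lambda$ lies in $M_v$. Let $p\in M_v$ be a parabolic point of $G$. Then exactly one of the following holds.
\begin{enumerate}
\item $H_p$ is finite, $p\in\Omega=S\sm\Lambda$, and $p$ lies on a virtual edge.
\item $H_p$ is infinite and word hyperbolic, and $p$ is parabolic for $H$.
\item $H_p=G_p$ is virtually $\Z^2$, the point $p$ is parabolic for $H$, and $p$ lies on no virtual edge and in the closure of no face of $Y$.
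\end{enumerate}
All other points of $M_v$ are conical. There are finitely many orbits of virtual edges and of faces.
\end{prop}

\begin{proof}
For one virtual edge $I_c$ in each orbit, define an action of $H_c$ on $I_c$ as follows. If $c$ is parabolic, elements exchanging the endpoints act by a fixed reflection and the others act trivially. If $c$ is loxodromic, use a proper cocompact isometric action on $\R\cong\inter I_c$, with the ends of $\R$ identified in the natural way with $\Lambda(H_c)=c$. Extending equivariantly gives an action on $Y$, which is by homeomorphisms because the virtual edges are null. A sequence in $H_c$ that collapses on $M_v$ collapses on $I_c$ from and to the same points. By Lemma~\ref{lem:attach}, the action on $Y$ is a convergence action.

By Proposition~\ref{prop:torso} and Lemma~\ref{lem:whitney}, $H$ permutes the boundaries of the faces of $Y$. If $Y$ is a circle we let $H$ preserve both faces; otherwise a face is determined by its boundary. For one face $\Delta$ in each orbit, Theorem~\ref{thm:fuchsian}(2) extends the action of $H_\Delta$ on $\partial\Delta$ to an action on $\bar\Delta$ conjugate to a Fuchsian one. Extending equivariantly and using Lemma~\ref{lem:attach} again, we get a convergence action on $S$. Each closed face contains two points of $M_v$, so the finiteness statements follow from Proposition~\ref{prop:tree} and Lemma~\ref{lem:null}(2).

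By Proposition~\ref{prop:tree}(3), conical points of $G$ in $M_v$ are conical for $H$, and $p$ is parabolic for $H$ whenever $H_p$ is infinite. If $H_p$ is finite, then $p$ is isolated in $M_v$. An isolated limit point has infinite stabilizer, so $p\in\Omega$. Also $T_p\ne\{v\}$ because $G_p$ is infinite, so $p$ lies on a virtual edge. In particular the action is geometrically finite.

If $H_p$ is infinite, it is finitely generated and acts properly on the plane $S\sm\{p\}$. So it is word hyperbolic, or virtually $\Z^2$ and cocompact. Consider the latter case, and let $A$ be a virtual edge or a closed face containing $p$. By Lemma~\ref{lem:null}(3), $H_p\cap H_A$ is cocompact on $A\sm\{p\}$. For an edge this is impossible since its stabilizer is finite. For a face it is impossible since $H_p\cap H_A$ preserves the horocycles at $p$. Hence $T_p=\{v\}$ and $H_p=G_p$.
\end{proof}

We next remove the parabolic points of type (2), using the unpinching theorem of Hruska and Walsh. The statement below is \cite[Thm.~4.1]{HW24}, together with the description of the fibers given in \cite[Lem.~4.5]{HW24} and in the proof of that theorem. When $H$ fixes a parabolic point, it reduces to Theorem~\ref{thm:fuchsian}(1).

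\begin{thm}[Hruska--Walsh]\label{thm:unpinch}
Let $H$ be a finitely generated geometrically finite convergence group on a $2$--sphere $S$, and let $\Pi$ be the set of parabolic points with word hyperbolic stabilizer. There are a geometrically finite convergence action of $H$ on a $2$--sphere $\check S$ and an equivariant quotient map $\pi\colon\check S\to S$ with the following properties.
\begin{enumerate}
\item The map $\pi$ is injective over $S\sm\Pi$, and the parabolic points of $\check S$ are the preimages of the parabolic points outside $\Pi$.
\item For $p\in\Pi$, the fiber $D_p=\pi^{-1}(p)$ is a closed disc. Collapsing all the other discs gives a sphere on which $H_p$ acts as a convex cocompact Fuchsian group, with $D_p$ as a hemisphere.
\item The ordinary set $\check\Omega$ is the union of $\pi^{-1}(\Omega)$ and the sets $D_p\sm\Lambda(H_p)$.
\end{enumerate}
\end{thm}

\begin{defn}
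A \emph{cusp} of a convergence group on $S^2$ is a point whose stabilizer is virtually $\Z^2$ and acts properly and cocompactly on its complement. The action has \emph{compact type} if every limit point is conical or a cusp, and the action on the ordinary set is cocompact.
\end{defn}

\begin{prop}\label{prop:compact}
Unpinching the action of Proposition~\ref{prop:sphere} gives an action of $H$ on $\check S$ of compact type.
\end{prop}

\begin{proof}
Only the compactness of $\check\Omega/H$ needs proof. We identify $\Omega$ with $\pi^{-1}(\Omega)$. The action on the union of the sets $D_p\sm\Lambda(H_p)$ is cocompact. The faces of $Y$ are dense in $\Omega$ and lie in finitely many orbits. So it suffices to show that any sequence $(x_n)$ in a face $\Delta$ has a subsequence with translates converging in $\check\Omega$.

Identify $\Delta$ with $\Hyp^2$ so that $H_\Delta$ acts isometrically. Write $\rho$ for the hyperbolic metric, and fix $o\in\Delta$. We may assume that $x_n$ is closest to $o$ in its $H_\Delta$--orbit and that $x_n\to x\in\bar\Delta$. If $x\in\Omega$ we are done. If $x$ is conical, it is conical for $H_\Delta$ by Lemma~\ref{lem:null}(1). Then some point of $H_\Delta o$ lies in the open horoball at $x$ whose boundary passes through $o$. That point is closer than $o$ to $x_n$ for large $n$, a contradiction.

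So $x=p$ is parabolic, and $p\in\Pi$ by Proposition~\ref{prop:sphere}(3). By Theorem~\ref{thm:unpinch}(2), $H_p$ is cocompact on $\check S\sm\Lambda(H_p)$. After passing to a subsequence there are $k_n\in H_p$ with $k_nx_n\to y\in\check S\sm\Lambda(H_p)$. If $y\in D_p$, then $y\in\check\Omega$ and we are done.

Otherwise $\pi(y)\ne p$, so the faces $k_n\Delta$ have diameter bounded below in $S$. We may assume they all coincide, and then that $k_n\in H_\Delta$. Since $x_n\to p$, we may assume that the $k_n$ are distinct, so $k_no\to p$. As $k_nx_n$ converges in $\bar\Delta$ to a different point, for large $n$ we have
\[
\rho(o,x_n)=\rho(k_no,k_nx_n)>\rho(o,k_nx_n).
\]
This contradicts the choice of $x_n$.
\end{proof}

\section{Doubling and Kleinian groups}\label{sec:double}

We use Cannon's conjecture only through the following statement.

\begin{thm}[\cite{OAI,GMS}]\label{thm:cannon}
Let $H\le\Homeo(S^2)$ be a geometrically finite convergence group with limit set $S^2$, whose maximal parabolic subgroups, if any, are isomorphic to $\Z^2$. Then $H$ is topologically conjugate to a Kleinian lattice.
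\end{thm}

\begin{proof}
If there are no parabolic points, then $H$ is word hyperbolic with boundary $S^2$. By \cite{OAI}, it acts properly and cocompactly on $\Hyp^3$.

Otherwise we use the theorem of Groves--Manning--Sisto \cite[Cor.~1.4]{GMS}: Cannon's conjecture implies that a group with Bowditch boundary $S^2$ and free abelian peripheral subgroups is isomorphic to a Kleinian group. Take a compact core for a finite orientable manifold cover of the quotient. By Thurston's hyperbolization theorem \cite{Kap}, this core has a geometrically finite structure whose cusps are its torus boundary components. The limit set of that structure is the Bowditch boundary $S^2$, so the core has only torus boundary. Thus the original Kleinian group is a lattice, and its maximal parabolic subgroups are the given ones.

In both cases the conjugacy comes from the uniqueness of the boundary.
\end{proof}

The goal of this section is the following theorem.

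\begin{thm}\label{thm:double}
Let $S$ be a $2$--sphere, and let $H\le\Homeo(S)$ have compact type. Then $H$ is contained in a group $H^*\le\Homeo(S)$ of compact type with limit set $S$, whose cusp stabilizers are the conjugates of those of $H$. If these are free abelian, then $H$ is topologically conjugate to a geometrically finite Kleinian group.
\end{thm}

We fill in the ordinary set by reflecting in one orbit of discs at a time.

\begin{defn}
Let $H$ have compact type. A \emph{paneling} is an invariant null family $\FF$ of closed discs, called \emph{panels}, that covers $\Omega$, has finitely many orbits, and satisfies the following conditions.
\begin{itemize}
\item[(P1)] For each panel $F$, we have $F\cap\Lambda=\Lambda(H_F)$, and $H_F$ is cocompact on $F\cap\Omega$.
\item[(P2)] Two distinct panels are either disjoint or meet in an arc. In the latter case they are called \emph{adjacent}, and they lie in different orbits.
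\item[(P3)] Three pairwise adjacent panels meet in exactly one point, which is an endpoint of each of the three arcs.
\item[(P4)] The adjacency graph contains no $K_4$ and no induced $4$--cycle.
\end{itemize}
\end{defn}

By (P1), the panels are locally finite in $\Omega$. By (P1) and Theorem~\ref{thm:fuchsian}(2), the action of $H_F$ on $F$ is conjugate to a convex cocompact Fuchsian action. Hence $\Lambda(H_F)$ lies in $\partial F$ and consists of conical points, and no cusp lies in a panel.

\begin{lem}\label{lem:paneling}
Every group of compact type has a paneling.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:fuchsian}(1), $\Omega$ has an invariant triangulation. Subdivide it barycentrically. Then apply Dranishnikov's subdivision \cite{Dra}, which bisects each edge and divides each triangle symmetrically into ten. It turns any $2$--complex into a flag complex without induced $4$--cycles. Each vertex of the result has an $H$--invariant position in a model triangle, and adjacent vertices have different positions. The dual $2$--cells form a paneling.
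\end{proof}

\begin{prop}[Doubling]\label{prop:double}
Let $H\le\Homeo(S)$ have compact type and a nonempty paneling $\FF$. Then $H$ is contained in a group $\hat H\le\Homeo(S)$ of compact type that has a paneling with fewer orbits, and whose cusp stabilizers are the conjugates of those of $H$.
\end{prop}

\begin{proof}
Let $\DD\subseteq\FF$ be one orbit. Its discs are disjoint by (P2). Put $K=S\sm\bigcup_{D\in\DD}\inter D$. Let $W$ be the free product of groups $\{1,s_D\}$ of order two, one for each $D\in\DD$. Let $\hat H=W\rtimes H$, where $hs_Dh^{-1}=s_{hD}$. Let $\TT$ be the Cayley tree of $W$, with base vertex $o$ and with the edge from $w$ to $ws_D$ labeled $D$. Take a copy $wK$ of $K$ for each $w\in W$, and glue $wK$ to $ws_DK$ by the identity of $\partial D$.

For a finite subtree $\tau$, let $S_\tau$ be the union of the copies indexed by $\tau$, with each unglued circle $w\partial D$ collapsed to a point. This is a $2$--sphere by Moore's theorem. Adding a vertex to $\tau$ gives a map of spheres that collapses a closed disc. So the inverse limit
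\[
\hat S=\varprojlim S_\tau=\bigcup\nolimits_{w\in W}wK\ \sqcup\ \partial\TT
\]
is a $2$--sphere by Brown's theorem. The group $\hat H$ permutes the inverse system, so it acts on $\hat S$.

Each edge of $\TT$ gives a circle dividing $\hat S$ into two closed discs. We call the one not containing $K$ the \emph{branch} of the edge. The branches form a null family, because all but finitely many of them map to points in any given $S_\tau$. Write $B_D$ for the branch of the edge at $o$ labeled $D$.

\textbf{Claim:} The action of $H$ on $\hat S$ is a convergence action, conjugate to its action on $S$.

Suppose $(g_n)$ in $H$ collapses from $b$ to $a$ on $S$, while $x_n\to x\ne b$ and $g_nx_n\to y\ne a$ in $\hat S$. By Lemma~\ref{lem:attach}, we may assume that $x_n\in B_D\sm K$ and, after multiplying by a fixed element, that $g_n\in H_D$. The reflection $s_D$ commutes with $g_n$ and fixes $a,b\in\partial D$. So the lemma also applies to the points $s_Dx_n\notin B_D$. It gives $D'\neq D$ with $H_D\cap H_{D'}$ infinite. The limit set of this group lies in $D\cap D'=\emptyset$, a contradiction.

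Theorem~\ref{thm:fuchsian}(3) now gives an $H_D$--equivariant homeomorphism $D\to B_D$ that is the identity on $\partial D$. By nullity, its translates and the identity of $K$ form an $H$--equivariant homeomorphism $S\to\hat S$. We use it to regard $\hat H$ as a subgroup of $\Homeo(S)$ containing $H$. The action of $\hat H$ is faithful, since an element preserving $K$ lies in $H$.

\textbf{Claim:} The action of $\hat H$ is a convergence action.

Let $(g_n)$ be a sequence of distinct elements. If $g_nu$ is constant along a subsequence for some vertex $u$, the previous claim applies. Otherwise we find, along a subsequence, edges $e_n$ of the path $[o,g_no]$ such that both $e_n$ and $g_n^{-1}e_n$ leave every finite set.

If the lengths of these paths are unbounded, take a middle edge. If not, we may assume that the paths have vertices $u_0^n,\dots,u_\ell^n$, and that each sequence $(u_j^n)_n$ or $(g_n^{-1}u_j^n)_n$ is constant or injective. Let $j$ be the largest index with $u_j^n$ constant. Then $g_n^{-1}u_j^n$ is not constant, so $j<\ell$, and we take $e_n=[u_j^n,u_{j+1}^n]$.

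Now $g_n$ maps the complement of the branch of $g_n^{-1}e_n$ into the branch of $e_n$. Both branches have diameter tending to zero, so a subsequence collapses.

\textbf{Claim:} The group $\hat H$ has compact type, with ordinary set $\hat\Omega=W(K\cap\Omega)$.

A point of $K\cap\Omega$ has a neighborhood, contained in one or two copies of $K$, that meets only finitely many of its translates. So $W(K\cap\Omega)$ lies in the ordinary set, and its quotient $(K\cap\Omega)/H$ is compact. Conical points of $H$ remain conical. A cusp of $H$ lies in only one copy of $K$, so it has the same stabilizer in $\hat H$ and remains a cusp. It remains to show that each $\xi\in\partial\TT$ is conical.

Fix $D\in\DD$. By Theorem~\ref{thm:fuchsian}(3), the actions of $H_D$ on $D$ and on $S\sm\inter D$ are conjugate. So the $H_D$--translates of some compact set $C\subset S\sm\Lambda(H_D)$ cover $S\sm\Lambda(H_D)$. The other discs of $\DD$ that meet $C$ are at distance at least some $\epsilon>0$ from $D$. Otherwise they would accumulate at a point of $C\cap D\subset\Omega$, contradicting local finiteness.

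Consequently, for $n\ge1$ we can choose $g_n\in\hat H$ that takes the $n$th vertex of the ray $[o,\xi)$ to $o$, the preceding edge to the edge labeled $D$, and the following edge to an edge whose branch is at distance at least $\epsilon$ from $B_D$. Then $g_nK\subseteq B_D$ and $d(g_n\xi,B_D)\ge\epsilon$. So $\xi$ is conical.

\textbf{Claim:} The group $\hat H$ has a paneling with one orbit fewer than $\FF$.

For $F\in\FF\sm\DD$, let $W_F$ be generated by the $s_D$ with $D$ adjacent to $F$, and let $\hat F$ be the closure of $W_FF$. The new panels are the sets $w\hat F$. We say that $w\hat F$ has \emph{label} $F$ and \emph{occupies} the subtree spanned by $wW_F$. It consists of the ends of this subtree and the copies $uF$ for the vertices $u$ of the subtree, and it misses every other copy of $K$. An edge at a vertex of the subtree belongs to the subtree exactly when its label is adjacent to $F$.

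The image of $\hat F$ in $S_\tau$, for $o\in\tau$, is a finite tree of discs glued along boundary arcs, with a null family of disjoint boundary arcs collapsed. So it is a disc. Adding a vertex to $\tau$ either changes nothing or gives a map collapsing a subdisc cut off by a crosscut. By Brown's theorem, $\hat F$ is a closed disc. The images of the new panels in each $S_\tau$ form a null family, so the new panels are null. They cover $\hat\Omega$, because local finiteness shows that $\FF\sm\DD$ covers $K\cap\Omega$. Their orbits correspond to the orbits in $\FF\sm\DD$. Condition (P1) holds because $\hat F$ is preserved by $W_F\rtimes H_F$, whose limit set contains $W_F\Lambda(H_F)$ and the ends of the subtree.

Consider two distinct new panels. If their subtrees are disjoint, so are the panels. Otherwise their labels $F$ and $F'$ are distinct. Suppose $F\cap F'=\emptyset$. By (P4), at most one $D\in\DD$ is adjacent to both, so the subtrees share at most one edge, and the panels are again disjoint. Suppose $F\cap F'$ is an arc. By (P3), each $D$ adjacent to both meets this arc in an endpoint. So the subtrees meet in a vertex, an edge, or a line. The panels meet in one copy of the arc, two consecutive copies, or a bi-infinite chain of copies together with two ends. In each case the intersection is an arc. This proves (P2), and shows that new panels are adjacent exactly when their subtrees meet and their labels are adjacent.

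Pairwise intersecting subtrees have a common vertex. So there is no $K_4$, and three pairwise adjacent new panels occupy a common vertex. No $D\in\DD$ is adjacent to all three labels, so this vertex is unique and the common point of the labels lies in no $D$. This gives (P3).

Finally, suppose four new panels form an induced cycle, with labels $F_i$ and subtrees $\TT_i$ in cyclic order. If both pairs of opposite subtrees meet, the labels form an induced cycle, which is impossible. So we may assume $\TT_2\cap\TT_4=\emptyset$. The path joining $\TT_2$ to $\TT_4$ lies in $\TT_1\cap\TT_3$, so $F_1$ and $F_3$ are disjoint. The label $D$ of its first edge is adjacent to $F_1$ and $F_3$ but not to $F_2$. Then $F_1,F_2,F_3,D$ is an induced cycle, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
Start with Lemma~\ref{lem:paneling} and apply Proposition~\ref{prop:double} until no panels remain. The resulting group $H^*$ has empty ordinary set. If the cusp stabilizers are free abelian, Theorem~\ref{thm:cannon} conjugates $H^*$, and with it $H$, to a Kleinian group. This copy of $H$ is geometrically finite, since each limit point is conical or a cusp \cite{Bow93}.
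\end{proof}

\begin{cor}\label{cor:pieces}
In the setting of Section~\ref{sec:unpinch}, assume $(*)$ or one of the assumptions \textup{(a)} and \textup{(b)} of Theorem~\ref{thm:star}. Then $H=G_v$ has a torsion-free finite index subgroup whose action on $\check S$ is conjugate to an orientation preserving geometrically finite Kleinian action.
\end{cor}

\begin{proof}
Let $\bar H$ be the quotient of $H$ by the finite kernel of its action. We first show that $\bar H$ has a finite index subgroup with torsion-free cusp stabilizers. Under $(*)$ this is clear, since cusp stabilizers contain the kernel. Under (b), intersect $\bar H$ with a suitable finite index subgroup of the group $\bar H^*$ of Theorem~\ref{thm:double}.

Under (a), the group $\bar H$ virtually has no $2$--torsion, and its limit set in $S$ lies in $M$ and so contains no carpet. By \cite[Thm.~1.2]{HW24}, a faithful geometrically finite convergence group on $S^2$ with these two properties is isomorphic to a Kleinian group. Being finitely generated, $\bar H$ is then virtually torsion free.

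Pass further to the orientation preserving subgroup. Its cusp stabilizers act freely on the plane, so they are isomorphic to $\Z^2$. By Proposition~\ref{prop:compact} and Theorem~\ref{thm:double}, this subgroup is conjugate to a geometrically finite Kleinian group. Finally, a finitely generated group that maps with finite kernel onto a virtual compact $3$--manifold group is commensurable to it \cite[Thm.~1.3]{HL}. So $H$ is virtually torsion free.
\end{proof}

\section{Assembling the pieces}\label{sec:assemble}

As in \cite{HW24}, we find a common finite cover of the pieces by using separability.

\begin{lem}\label{lem:separable}
Let $G$ be hyperbolic relative to finitely generated virtually abelian subgroups. Suppose $G$ acts cocompactly and without inversions on a tree, with finite or two-ended edge stabilizers and virtually compact special vertex stabilizers. For one vertex $u$ in each orbit, let $G_u'\le G_u$ have finite index. Then there is a finite index normal subgroup $\Gamma\le G$ with $\Gamma\cap G_u\le G'_u$ for each such $u$.
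\end{lem}

\begin{proof}
The edge groups are relatively quasiconvex, and hence so are the vertex groups \cite[Prop.~3.4]{GL}. Under these hypotheses, Huang and Wise show that relatively quasiconvex subgroups of vertex groups are separable in $G$ \cite[Thm.~1.9]{HuW}. So some finite index subgroup of $G$ meets $G_u$ exactly in $G'_u$. Intersect these subgroups and take the normal core.
\end{proof}

The fundamental group of a compact hyperbolizable $3$--manifold with nonempty boundary is virtually compact special, by Wise \cite[Thm.~17.14]{Wis}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(1)\Rightarrow(2)$, and of Theorem~\ref{thm:star}]
Assume that $M$ is planar and that $(*)$, (a), or (b) holds. We prove (2), which implies $(*)$.

\textbf{The subgroup $\Gamma$.}
By Propositions~\ref{prop:tree}(4) and~\ref{prop:sphere}, each member of $\P$ is virtually $\Z^2$ or is a finite graph of word hyperbolic groups with finite edge groups. By Theorem~\ref{thm:DS}, $G$ is hyperbolic relative to virtually $\Z^2$ subgroups.

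For $v\in\mathcal{V}$, let $G'_v$ be given by Corollary~\ref{cor:pieces}. For a parabolic pair $c$, let $G'_c$ be trivial. For a loxodromic pair $c$, let $G_c'$ be an infinite cyclic subgroup of $G_c$ preserving each of the finitely many sides of $c$. If $T$ is a single vertex $v$, put $\Gamma=G'_v$. Otherwise each $G_v$ has nonempty ordinary set, so all vertex groups are virtually compact special, and we let $\Gamma$ be given by Lemma~\ref{lem:separable}. In particular, $\Gamma_c$ fixes every edge of $T$ at $c$. The choices below are made for orbit representatives and extended $\Gamma$--equivariantly.

\textbf{Marking the pieces.}
Fix $v\in\mathcal{V}$, and identify $\check S$ with $\partial\Hyp^3$ so that $\Gamma_v$ is Kleinian. Remove from $\Hyp^3\cup\check\Omega$ an invariant family of open horoballs at the cusps, with disjoint closures. The result $\tilde N_v$ is a contractible $3$--manifold on which $\Gamma_v$ acts freely and cocompactly.

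The sets $D_p\cap\check\Omega$ cover a compact subsurface of the closed surface $\check\Omega/\Gamma_v$, with complement $\Omega/\Gamma_v$. The virtual edges are locally finite in $\Omega$. For those with an endpoint in $\Lambda$ this follows from nullity, and the others are compact subsets of $\Omega$ lying in finitely many orbits. So the virtual edges project to a properly embedded finite graph in $\Omega/\Gamma_v$. Loxodromic edges give disjoint simple closed curves. Parabolic edges give arcs, each end of which either stops at the image of a point of $M_v\cap\Omega$ or runs out an end of $\Omega/\Gamma_v$.

By the Schoenflies theorem, we may add to the subsurface a closed collar that meets the graph only in one terminal segment of each of these rays. The closure of a lifted collar of $D_q$ meets no other disc $D_p$. So a ray converging to $p$ in $S$ ends in the collar of $D_p$. For each parabolic point $p\in M_v$ of $G$, define $\tilde\Sigma_{v,p}\subseteq\partial\tilde N_v$ according to the three cases of Proposition~\ref{prop:sphere}:
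\begin{enumerate}
\item a small disc about $p$ meeting the virtual edges in radii;
\item the set $D_p\cap\check\Omega$ together with its lifted collar;
\item the horosphere at $p$.
\end{enumerate}
These are disjoint simply connected surfaces, and $\tilde\Sigma_{v,p}$ has stabilizer $\Gamma_v\cap G_p$.

Thicken what remains of the virtual edges. For each edge $e=[c,v]$ of $T$ we get a strip $A_e\cong L_c\times[0,1]$ in $\partial\tilde N_v$, and these strips are disjoint. If $c$ is loxodromic, then $L_c=\R$, the group $\Gamma_c$ acts by translation, and $A_e$ misses the surfaces $\tilde\Sigma_{v,p}$. If $c=\{p,q\}$ is parabolic, then $L_c$ is a compact interval with endpoints labeled $p$ and $q$. In this case $A_e$ meets the surfaces exactly in the two arcs $\{p\}\times[0,1]\subset\partial\tilde\Sigma_{v,p}$ and $\{q\}\times[0,1]\subset\partial\tilde\Sigma_{v,q}$.

\textbf{Gluing.}
For $c\in\CC$, take a disc $E_c$ with disjoint boundary arcs $\alpha_e$ indexed by the edges at $c$. Put $\tilde N_c=L_c\times E_c$, with $\Gamma_c$ acting on the first factor. Glue $L_c\times\alpha_e$ to $A_e$ by a product homeomorphism that is the identity on $L_c$. The result $\tilde N$ is a $3$--manifold. It is a tree of contractible spaces over $T$, so it is contractible, and $\Gamma$ acts on it freely, properly, and cocompactly. Let $N=\tilde N/\Gamma$. Passing to a subgroup of index two if necessary, we assume $N$ is orientable.

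For a parabolic point $p$, let
\[
\tilde\Sigma_p=\bigcup_{v\in T_p}\tilde\Sigma_{v,p}\ \cup\ \bigcup_{c\in T_p}\{p\}\times E_c\ \subseteq\ \partial\tilde N.
\]
This is a union of simply connected surfaces glued along boundary arcs in the pattern of the nonempty tree $T_p$. So it is a simply connected surface. These surfaces are disjoint, and the stabilizer of $\tilde\Sigma_p$ is $\Gamma\cap G_p$. Their image $\Sigma\subseteq\partial N$ is therefore a compact subsurface as required in (2).

\textbf{Hyperbolization.}
If $T$ is a single vertex, the interior of $N$ is hyperbolic by construction. Otherwise $\partial N\neq\emptyset$, and $N$ is irreducible because it is glued from irreducible manifolds along $\pi_1$--injective discs and annuli. Every $\Z^2$ subgroup of $\Gamma$ is parabolic, so it is conjugate into the fundamental group of a component of $\Sigma$. Thus $N$ is atoroidal. Since $\Gamma$ is not virtually abelian, Thurston's hyperbolization theorem \cite{Kap} applies.
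\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(2)\Rightarrow(1)$, and of Corollary~\ref{cor:extend}]
The group $\Gamma$ is torsion free, so $(*)$ holds. By Thurston's theorem, we may choose the geometrically finite structure so that its cusps are the torus components of $\partial N$. The cusp subgroups are then the groups of the torus components of $\Sigma$, and the other components of $\Sigma$ lie in $\Omega(\Gamma)/\Gamma$.

Let $\tilde\Sigma\subset\Omega(\Gamma)$ be a lift of one of these other components, with stabilizer $P$. This peripheral subgroup is undistorted in $\Gamma$ and meets the cusp subgroups trivially, so it is convex cocompact \cite{Hru}. The inclusion of $\tilde\Sigma$ therefore extends to an embedding of its compactification by $\partial P$. Thus $D_P=\tilde\Sigma\cup\Lambda(P)$ is a closed disc. These discs are disjoint by Theorem~\ref{thm:DS}.

They also form a null family. Indeed, suppose the discs $g_nD_P$ are distinct, and fix $o\in\Hyp^3$. Multiply $g_n$ on the right by elements of $P$ so that the points $g_n^{-1}o$ lie in a compact subset of $\Hyp^3\cup\Omega(P)$. A subsequence then collapses from a point of $\Lambda(\Gamma)\sm\Lambda(P)$. This point is outside $D_P$, so $\diam g_nD_P\to0$.

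By Moore's theorem, collapsing the discs gives a $2$--sphere. The induced action of $\Gamma$ on it is a convergence action. Its limit set is equivariantly homeomorphic to $M$ by Theorem~\ref{thm:DS}. So $M$ is planar, and the corollary follows as well.

The last sentence of Theorem~\ref{thm:main} follows from the equivalence and Selberg's lemma, since $G$ is finitely generated by Proposition~\ref{prop:tree}(4).
\end{proof}

\section{Cut points and disconnected boundaries}\label{sec:cut}

We recall Bowditch's two decompositions \cite{Bow12,Bow01}, in the setting of Theorem~\ref{thm:cut}. First, $G$ acts cocompactly on a tree with finite edge stabilizers, relative to $\P$. Each infinite vertex stabilizer is either a member of $\P$ or the stabilizer of a nondegenerate component of $M$, and in the latter case that component is its Bowditch boundary. Second, suppose $M$ is connected. Then its cut points are parabolic, and the blocks and cut points are the vertices of a cocompact $G$--tree whose edges record incidence. Each block $B$ is the Bowditch boundary of $G_B$, with the infinite groups $G_B\cap G_p$ for parabolic $p\in B$ as its peripheral subgroups.

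\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Suppose the action is virtually Kleinian. Then (1) is clear, and so is (2) when $G_p$ is two ended. Suppose $G_p$ has rank two, and let $B\ne B'$ be blocks containing $p$. The sets $B\sm\{p\}$ and $B'\sm\{p\}$ are disjoint, path connected subsets of the plane. If their stabilizers were not commensurable, these sets would be invariant under linearly independent translations, and so would intersect. This proves (2).

Conversely, assume (1) and (2). We construct a finite index subgroup $\Gamma$, a compact orientable irreducible $3$--manifold $N$ with $\pi_1N=\Gamma$, and a subsurface $\Sigma\subseteq\partial N$ of annuli and tori representing the peripheral structure. This suffices. The peripheral subgroups form a malnormal family containing every $\Z^2$ subgroup, so $(N,\Sigma)$ is a pared manifold. If $\partial N\ne\emptyset$, Thurston's theorem \cite{Kap} realizes $\Gamma$ as a geometrically finite Kleinian group with exactly these parabolic subgroups, and the uniqueness of the boundary gives the conjugacy. A closed $N$ will arise only from Theorem~\ref{thm:main}, where it is already hyperbolic.

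\emph{Suppose $M$ is connected.} If it has no cut points, apply Theorem~\ref{thm:main}. Otherwise that theorem gives a marked manifold $(N_B,\Sigma_B)$ for a finite index subgroup of each $G_B$. Here $\partial N_B\neq\emptyset$, since $B\ne S^2$.

Let $p$ be a cut point in a block $B$. Another block $B'$ contains $p$, and the connected set $B'\sm\{p\}$ lies in a face of $B$. So $p$ lies in the closure of a face of every torso of $B$ containing $p$. By Propositions~\ref{prop:tree}(4) and~\ref{prop:sphere}, $G_p\cap G_B$ is not virtually $\Z^2$. Hence it is two ended.

Let $A\le G_p$ be free abelian of finite index. The blocks containing $p$ lie in finitely many $A$--orbits, so their stabilizers in $A$ form a finite set of commensurable infinite cyclic groups. Let $Z$ be the intersection of these groups, and choose $G_p'\le A$ of finite index with $Z$ as a direct factor. Then $Z$ is the stabilizer in $G_p'$ of every block containing $p$.

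Apply Lemma~\ref{lem:separable} to the tree of blocks and cut points, with the subgroups $\pi_1N_B$ and $G'_p$. In the resulting graph of groups for $\Gamma$, realize each block vertex by the corresponding finite cover of $(N_B,\Sigma_B)$. At a cut point vertex, all incident edge groups equal one cyclic direct factor of the free abelian group $\Gamma_p$. If $\Gamma_p\cong\Z$, realize it by a solid torus with disjoint longitudinal annuli, one for each edge and one more that is added to $\Sigma$. If $\Gamma_p\cong\Z^2$, realize it by $T^2\times[0,1]$, with disjoint parallel annuli for the edges in $T^2\times\{0\}$ and with $T^2\times\{1\}$ added to $\Sigma$. Glue each edge annulus to the corresponding annulus of a block, respecting the generator of the edge group and reversing orientation. The unglued marked components of the blocks make up the rest of $\Sigma$. This gives $(N,\Sigma)$.

\emph{Suppose $M$ is disconnected.} Consider the splitting over finite subgroups. Each infinite vertex group virtually has a marked manifold. For the stabilizer of a nondegenerate component this is the connected case, and for a peripheral vertex group we use a solid torus or $T^2\times[0,1]$ as above. No component of $M$ is a $2$--sphere, so in each of these manifolds some part of the boundary is unmarked. By Lemma~\ref{lem:separable}, $G$ has a finite index subgroup $\Gamma$ that splits over trivial edge groups, with each vertex group realized by a ball or by a finite cover of one of these marked manifolds. Join these manifolds by $1$--handles attached in the unmarked boundary, preserving orientability. This gives $(N,\Sigma)$.
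\end{proof}

\end{document}
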